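\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}{Claim}
\newcommand{\N}{\mathbb N}
\newcommand{\cp}{\mathcal P}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\bd}{bd}
\setlist[enumerate]{label=\textup{(\roman*)}}

\title{Coarse block-cutvertex tree-decompositions:\\ optimal constants and higher connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the optimal constants in the coarse block-cutvertex tree-decomposition, and show that finite graphs allow smaller ones. For finite graphs we also extend the decomposition to separators covered by any fixed number of balls, and obtain a coarse Tutte decomposition.
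\end{abstract}

\section{Introduction}

The cutvertices of a connected graph divide it into blocks, which are arranged in a tree. Albrechtsen and Georgakopoulos~\cite{AG} found a counterpart of this fact in coarse graph theory~\cite{GP}, with sets of bounded diameter in the role of cutvertices. This paper determines the best constants in their theorem and extends it to higher connectivity.

Following~\cite{AG}, we call $U\subseteq V(G)$ \emph{$(d,D)$-inseparable} if no set $S$ of diameter at most $d$ separates two vertices of $U$ that both have distance more than $D$ from $S$. Throughout, $d\ge1$ is an integer. An \emph{$(a,D)$-decomposition} of $G$ is a tree-decomposition whose adhesion sets have diameter at most $a$ in $G$ and whose bags are $(d,D)$-inseparable. The main theorem of~\cite{AG} gives every graph a $(5d+2,2d+1)$-decomposition. Independently, Balig\'acs, Bla\v zej, Czy\.zewska, Pilipczuk and Protopapas~\cite[Theorem~1]{BBCPP} obtained $(3d+2,d+1)$ for finite graphs; their abstract states $(3d+2,d)$. Our first result identifies all the pairs that work for every graph.

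\begin{theorem}\label{thm:opt}
Let $a,D\in\N$. Every graph, finite or infinite, has an $(a,D)$-decomposition if and only if $a\ge 3d$ and $D\ge d$.
\end{theorem}

The `if' part only tightens the layering argument of~\cite{BBCPP}, which builds on~\cite{BS}. The substance is in the `only if' part, where the example for $a\ge3d$ is uncountable. For finite graphs the factor $3$ is not optimal.

\begin{theorem}\label{thm:fin}
Every finite graph has a $(\lfloor 5d/2\rfloor-1,\,d-1)$-decomposition. Conversely, if every finite graph has an $(a,D)$-decomposition, then $D\ge d-1$ and $a\ge4\lfloor d/2\rfloor$.
\end{theorem}

For $d=1$ this is the decomposition by clique separators~\cite{Tarjan}. The proof uses no layering. It settles conflicts between crossing separators by a zero-sum game.

Next we allow larger separators. A set is \emph{$(k,r)$-coverable} if it lies in a union of at most $k$ balls of radius $r$. For $k\ge3$ one cannot ask that large bags be inseparable vertex by vertex: in a finely subdivided wall, three vertices suffice to separate any two distant ones. The appropriate condition is that only a small part of a bag can be cut off.

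\begin{theorem}\label{thm:k}
For every $k\ge1$ there is $c=(2k)^{O(k)}$ such that, for every $d$, every finite graph $G$ has a tree-decomposition in which
\begin{enumerate}
\item every adhesion set is $(k,cd)$-coverable, and
\item for every bag $V_t$ and every separation $(A,A')$ of $G$ with $A\cap A'$ $(k,d)$-coverable, one of $V_t\cap A$ and $V_t\cap A'$ is $(c,cd)$-coverable.
\end{enumerate}
\end{theorem}

For $k=1$ this gives the theorem of~\cite{AG} up to constants, because a shortest path between two vertices of a bag then stays close to that bag. In general it is a coarse version of the unbreakable tree-decompositions of Cygan et al.~\cite{CLPPS,CKLPPSW}. The closest coarse result is due to Abrishami et al.~\cite{ACKPPR}: if every vertex weighting has a $(k,d)$-coverable balanced separator, then there is a tree-decomposition whose bags are covered by boundedly many bounded balls. Theorem~\ref{thm:k} needs no such hypothesis. It implies their theorem, though with worse bounds: apply (ii) to a balanced separator for a maximal scattered subset of a bag.

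For $k=2$ the vertex-by-vertex condition can be kept. We define \emph{doubly $(d,D)$-inseparable} like $(d,D)$-inseparable, but let $S$ be a union of two sets of diameter at most $d$. The following answers, for finite graphs, the request for a coarse Tutte decomposition in~\cite[Problem~1.3]{AG}.

\begin{theorem}\label{thm:tutte}
Every finite graph has a tree-decomposition in which
\begin{enumerate}
\item every adhesion set is $(2,2000d)$-coverable, and
\item every bag is doubly $(d,2000d)$-inseparable or $(3,2000d)$-coverable.
\end{enumerate}
\end{theorem}

Bags of the second kind correspond to the triangles in a triangulation of Tutte's cycle torsos~\cite{Tutte}. A long cycle shows that they cannot be dispensed with. We leave two questions open.

\begin{problem}
What is the least $a$ such that every finite graph has an $(a,d-1)$-decomposition? Can the number of balls in Theorem~\ref{thm:k}\,(ii) be lowered from $c$ to $k$, as in~\cite{CKLPPSW}?
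\end{problem}

\section{Preliminaries}

We write $V=V(G)$ and identify components with their vertex sets. The set of neighbours of $X\subseteq V$ outside $X$ is $N(X)$, and $N[X]:=X\cup N(X)$. A \emph{separation} is a pair $(A,A')$ with $A\cup A'=V$ and no edge between $A\setminus A'$ and $A'\setminus A$. In all our constructions of decompositions we assume that $G$ is connected, since components can be treated separately.

\subsection{Distances and balls}

Distances $d_G$ and diameters are measured in $G$ unless we say otherwise. We put $B(X,r):=\{v: d_G(v,X)\le r\}$. The empty set has diameter $0$ and infinite distance from everything. Note that a set without $k+1$ vertices at pairwise distance more than $r$ is $(k,r)$-coverable.

\subsection{Tree-decompositions}

The bags of a tree-decomposition over a tree $T$ are denoted by $V_t$, and the adhesion set of an edge $e=st$ by $V_e:=V_s\cap V_t$. We use the following standard facts.
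\begin{enumerate}[label=(F\arabic*)]
\item The nodes whose bags meet a given connected subgraph form a subtree. Finitely many pairwise intersecting subtrees share a node.
\item The sets $B(V_t,r)$ form a tree-decomposition with adhesion sets $B(V_e,r)$; compare \cite[Lemma~2.1]{AG}.
\end{enumerate}

\section{The constructions for one separating set}

We first prove the positive part of Theorem~\ref{thm:opt}, and then that of Theorem~\ref{thm:fin}.

\begin{proposition}\label{prop:3d}
Every graph has a $(3d,d)$-decomposition.
\end{proposition}

\begin{proof}
Fix $o\in V$. Consider $V$ together with all components $K$ of the graphs $G-B(o,n)$, $n\in\N$, that satisfy $\diam N(K)\le3d$. Any two of these sets are nested, or disjoint and non-adjacent, and every vertex lies in finitely many. So they form a rooted tree under inclusion. Let the bag of $K$ be $N[K]$ minus the children of $K$. This is a tree-decomposition with adhesion sets $N(K)$.

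Suppose $S$ has diameter at most $d$ and separates $u,v$, both at distance more than $d$ from $S$. We may assume that the component $C\ni u$ of $G-S$ avoids $o$. With $n:=d_G(o,S)+d$ we have $S\subseteq B(o,n)$ and $u\notin B(o,n)$. Hence the component $K\ni u$ of $G-B(o,n)$ lies in $C$. Every $x\in N(K)$ lies in $C\cup S$ and has distance $n$ from $o$, so a shortest $x$--$o$ path meets $S$ within $d$ steps. Thus $\diam N(K)\le3d$. All bags containing $u$ therefore lie in $N[K]$, which avoids $v$.
\end{proof}

For finite graphs we need a rule that selects among overlapping sets. Let $g$ be a real function on the ordered pairs of a finite set $\Omega$, with $g(i,j)=-g(j,i)$, and extend it bilinearly to probability distributions on $\Omega$. A distribution $\mu$ is \emph{optimal for} $I\subseteq\Omega$ if it is supported on $I$ and $g(i,\mu)\le0$ for all $i\in I$. (These are the maximal lotteries of social choice theory~\cite{Fishburn}.) By the minimax theorem, for $I\neq\emptyset$ they form a non-empty compact convex set. Let $\mu_I$ be its element of least Euclidean norm.

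\begin{lemma}\label{lem:game}
Let $I,J\subseteq\Omega$ with $I\ne\emptyset$. If $g(i,\mu_I)<0$ for all $i\in I\triangle J$, then $J\ne\emptyset$ and $\mu_J=\mu_I$.
\end{lemma}

\begin{proof}
Put $\mu:=\mu_I$. As $g(\mu,\mu)=0$, we have $g(i,\mu)=0$ on the support of $\mu$. So $\mu$ is supported on $I\cap J$ and is optimal for $J$. For $\nu:=\mu_J$ we get $\|\nu\|\le\|\mu\|$ and $g(\nu,\mu)=-g(\mu,\nu)\ge0$. The latter forces $\nu$ to be supported on $I\cap J$. Hence $(1-\varepsilon)\mu+\varepsilon\nu$ is optimal for $I$ when $\varepsilon>0$ is small. Its norm is less than $\|\mu\|$ unless $\nu=\mu$.
\end{proof}

\begin{proposition}
Every finite graph has a $(\lfloor5d/2\rfloor-1,d-1)$-decomposition.
\end{proposition}

\begin{proof}
Put $a:=\lfloor5d/2\rfloor-1$, and say `inseparable' for `$(d,d-1)$-inseparable in $G$'. For $F\subseteq E(G)$ let $V(F)$ be the set of ends of its edges, and $\bd F:=V(F)\cap V(E(G)\setminus F)$. We prove the following by induction on $|F|$, and apply it to $F=E(G)$.
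\begin{quote}
If $\bd F$ is inseparable and has diameter at most $a$, then $(V(F),F)$ has a tree-decomposition with inseparable bags, one containing $\bd F$, and with adhesion sets of diameter at most $a$.
\end{quote}

Choose a maximal inseparable set $U$ with $\bd F\subseteq U\subseteq V(F)$. For $\emptyset\ne C\subsetneq V$ let $f_C(v):=d_G(v,N(C))$ if $v\in C$, and $f_C(v):=-d_G(v,N(C))$ otherwise. This function is $1$-Lipschitz. Call $C$ a \emph{pocket} if $\diam N(C)\le d$ and $f_C(u)\le-d$ for some $u\in U$, a \emph{witness} for $C$. As $U$ is inseparable and maximal,
\begin{equation}\label{eq:U}
U=\{v\in V(F): f_C(v)\le d-1\text{ for every pocket }C\}.
\end{equation}
Let $\Omega$ be the set of inclusion-maximal pockets. Then
\begin{equation}\label{eq:max}
N(C)\cap V(F)\subseteq U\quad\text{for all }C\in\Omega.
\end{equation}
Indeed, suppose $x\in N(C)$ has $f_{C'}(x)\ge d$ for a pocket $C'$ with witness $u$. Then $f_{C'}\ge0$ on $N(C)$, so $N(C\cup C')\subseteq N(C')$ and $d_G(u,N(C))\ge d$. By~\eqref{eq:U}, $u\notin C$. So $C\cup C'$ is a pocket containing $C$ and $x$, a contradiction.

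For $C,C'\in\Omega$ define
\[
r(C,C'):=\max_{z\in N(C)}f_{C'}(z),\qquad g(C',C):=r(C,C')-r(C',C).
\]
For $e\in F$ let $I(e)$ consist of the members of $\Omega$ containing an end of $e$. Partition $F$ into $F_0:=\{e:I(e)=\emptyset\}$ and the non-empty sets $F_\mu:=\{e\notin F_0:\mu_{I(e)}=\mu\}$. If $C$ is in the support of $\mu$, then $V(F_\mu)\subseteq N[C]$. The witness for $C$ thus shows that $F_\mu\ne F$.

Every $y\in\bd F_\mu\setminus\bd F$ is incident with some $e\in F_\mu$ and some $e'\in F\setminus F_\mu$. Lemma~\ref{lem:game} yields $C'\in I(e)\triangle I(e')$ with
\begin{equation}\label{eq:y}
g(C',\mu)\ge0,\quad\text{and necessarily }y\in N(C').
\end{equation}
So $W:=\bd F\cup V(F_0)\cup\bigcup_\mu\bd F_\mu$ lies in $U$, by~\eqref{eq:U} and~\eqref{eq:max}. Hence $W$ and its subsets are inseparable.

We claim that $d_G(x,y)\le a$ for all $x,y\in\bd F_\mu$. We may assume $y\notin\bd F$; take $C'$ as in~\eqref{eq:y}. If $x\in C'$, then $d_G(x,y)\le2d-1\le a$ by~\eqref{eq:U}. So let $x\notin C'$, and let $C$ be in the support of $\mu$. By~\eqref{eq:U}, $x$ is within $2d-1$ of every vertex of $N(C)$. This gives $f_{C'}(x)\ge r(C,C')-(2d-1)$, and therefore
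\begin{align*}
d_G(x,y)&\le 2d-1+f_C(y)\le 2d-1+r(C',C),\\
d_G(x,y)&\le d-f_{C'}(x)\le3d-1-r(C,C').
\end{align*}
Adding these and averaging over $C$ according to $\mu$, we get $2d_G(x,y)\le5d-2-g(C',\mu)\le5d-2$, as claimed.

Now decompose each $F_\mu$ by induction, and join a node whose bag contains $\bd F_\mu$ to a new node with bag $W$. The new adhesion sets are the sets $\bd F_\mu$.
\end{proof}

\section{The lower bounds}

In this section we complete the proofs of Theorems~\ref{thm:opt} and~\ref{thm:fin}. We start with $D$. The first example subdivides a chordal graph of a kind familiar from the theory of simplicial decompositions~\cite{Diestel}.

\begin{proposition}
Some countable graph has no tree-decomposition with $(d,d-1)$-inseparable bags. For $d\ge2$, some finite graph has none with $(d,d-2)$-inseparable bags.
\end{proposition}

\begin{proof}
Take a clique on $z,x_1,x_2,\dots$, a ray $y_1y_2\dots$, and all edges $y_ix_j$ with $j\le i$. Replace every edge by a path of length $d$. For $l\ge2$ let $L_l$ be the subdivided path $y_1\dots y_{l-1}$, and let $R_l$ be the subdivision of the graph induced by $z$ and all $x_j,y_j$ with $j>l$. The set $\{y_l,x_1,\dots,x_l\}$ has diameter $d$, separates $L_l$ from $R_l$, and has distance at least $d$ from both. So no $(d,d-1)$-inseparable bag meets both.

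Suppose all bags are $(d,d-1)$-inseparable, and let $P$ be a path in the tree from a bag containing $y_1$ to one containing $z$. As $L_{l+2}$ and $R_l$ intersect, (F1) gives a bag on $P$ meeting both, and this bag avoids $L_l$. These bags are distinct for $l=2,4,\dots$, although $P$ is finite.

For the second example let $m:=2d+1$, and write $|i-j|$ for the cyclic distance in $\mathbb Z_{3m}$. The \emph{support} of $p\in\{-1,0,\dots,d-1\}^{\mathbb Z_{3m}}$ is $\{i:p_i\ge0\}$. The vertices of $G$ are those $p$ whose support is non-empty and satisfies $|i-j|\le d-p_i$ for all its elements $i,j$. Two vertices are adjacent if their supports meet and they differ by at most $1$ in each coordinate.

The set $S_i:=\{p:p_i=0\}$ has diameter at most $d$. To see this, let $p,q\in S_i$ and $0\le s\le d$. Put $w^s_i:=0$ and $w^s_j:=\max\{p_j-s,\,q_j-d+s,\,-1\}$ for $j\ne i$. We check $|j-j'|\le d-w^s_j$ on the support of $w^s$. This is clear for $j=i$, so by symmetry let $w^s_j=p_j-s$. If $p_{j'}\ge0$, then $|j-j'|\le d-p_j$. Otherwise $q_{j'}\ge d-s$, and $|j-j'|\le|j-i|+|i-j'|\le d-p_j+s$. So $p=w^0,\dots,w^d=q$ are vertices, and consecutive ones are equal or adjacent.

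Start at the vertex with support $\{i\}$ and $p_i=d-1$. Raise coordinate $i+1$ step by step to $d-1$, and then lower coordinate $i$ to $-1$. Doing this for all $i$ in turn gives a closed walk, each of whose vertices has a coordinate equal to $d-1$. By (F1), in any tree-decomposition some bag meets all three thirds of this walk. As $m>2d$, that bag contains $p,q$ with $p_i=q_j=d-1$ and $|i-j|>d$. Then $S_i$ separates $p$ from $q$. Coordinates $i$ and $j$ show that both have distance at least $d-1$ from $S_i$.
\end{proof}

To bound $a$ we force prescribed sets into distinct bags. Let $(Z_i)_{i\in I}$ be a family of non-empty vertex sets of a graph $F$. Call indices $i\ne j$ \emph{distinguished} if $F$ has a separation $(A,A')$ with $\diam_F(A\cap A')\le d$ such that $Z_i\subseteq A$, $Z_j\subseteq A'$, and every $Z_l$ lies in $A$ or in $A'$.

\begin{lemma}\label{lem:anchor}
Given $F$, $(Z_i)_{i\in I}$, $a$ and $D$, there is a graph $G$, finite if $F$ and $I$ are, with the following property. If $G$ has an $(a,D)$-decomposition, then $F$ has a tree-decomposition with adhesion sets of diameter at most $a$ in $F$, and with nodes $t_i$ such that $Z_i\subseteq V_{t_i}$, and $t_i\ne t_j$ for distinguished $i,j$.
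\end{lemma}

\begin{proof}
For each $i$ add to $F$ a triangle $\Delta_i$, and join each of its corners to each vertex of $Z_i$ by a \emph{leg}. Obtain $G$ by turning all sides and legs into paths of length $2a+D+1$. Given an $(a,D)$-decomposition of $G$, use (F1) to pick $t_i$ whose bag meets all sides of $\Delta_i$. If $i,j$ are distinguished by $(A,A')$, then $A\cap A'$ separates $\Delta_i$ from $\Delta_j$ in $G$ and has distance more than $D$ from both. So $t_i\neq t_j$.

Restrict the bags to $V(F)$, and add each $x\in Z_i$ to all bags on the path from $t_i$ to the subtree of $x$. Suppose this adds $x$ to the adhesion set of $e$. The old set $V_e$ misses a side of $\Delta_i$, and separates that side from $x$. So it meets two legs from $x$ to $\Delta_i$. Having diameter at most $a$, it meets them within distance $a$ of $x$. Thus every vertex $x$ of the new adhesion set has a representative in $V_e$, which is $x$ itself or lies on a leg at $x$ within distance $a$ of $x$. A path of length at most $a$ between representatives of $x\ne x'$ visits no corner, so it contains an $x$--$x'$ path of $F$.
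\end{proof}

The next example is modelled on the binary tree with tops~\cite{DL}.

\begin{proposition}
For every $D$, some graph has no $(3d-1,D)$-decomposition.
\end{proposition}

\begin{proof}
Let $s$ range over finite and $\beta$ over infinite $0$--$1$ sequences. Consider the graph on the pairs $(s,\beta)$ with $s$ a prefix of $\beta$, where $(s,\beta)$ and $(s',\beta')$ are adjacent if $\beta,\beta'$ have a common prefix longer than both $s$ and $s'$. Obtain $F$ by replacing its edges with paths of length $d$. If $s,s'$ are at least as long as the longest common prefix of $\beta\ne\beta'$, then the two pairs are non-adjacent and have no common neighbour, so
\begin{equation}\label{eq:far}
d_F\big((s,\beta),(s',\beta')\big)\ge3d.
\end{equation}
Let $Z_s$ and $Z_\beta$ be the sets of pairs with first entry $s$ and with second entry $\beta$, respectively.

Fix a non-empty finite sequence $w$. The pairs $(s,\beta)$ for which $s$ is a proper prefix of $w$ and $\beta$ extends $w$ form a clique of the unsubdivided graph. This clique separates the pairs whose first entry extends $w$ from the remaining pairs, and every $Z_s$ and $Z_\beta$ lies in one side of this separation. Hence any two finite sequences are distinguished. It suffices to rule out the decomposition in Lemma~\ref{lem:anchor} for $a=3d-1$.

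We claim that for every $s$ and every edge $e$ of its tree there is $b\in\{0,1\}$ such that $t_\sigma$ is on the same side of $e$ as $t_s$ for all finite and infinite extensions $\sigma$ of $sb$. Otherwise, for each $b$ we find a finite $s_b$ extending or equal to $s$, and $\beta_b$ extending both $s_b$ and $sb$, such that $e$ separates $t_{s_b}$ from $t_{\beta_b}$. Then $(s_0,\beta_0),(s_1,\beta_1)\in V_e$, contradicting~\eqref{eq:far}.

Root the tree at a node $\tau_0$, and let $w_0$ be the empty sequence. Suppose that $t_\sigma$ lies in the subtree rooted at $\tau_n$ for all extensions $\sigma$ of $w_n$. Choose a finite extension $s$ of $w_n$ with $t_s\ne\tau_n$, and let $\tau_{n+1}$ be the child of $\tau_n$ towards $t_s$. The claim provides $w_{n+1}\in\{s0,s1\}$ with which we can continue. If $\beta$ extends all $w_n$, then $t_\beta$ has depth at least $n$ for every $n$, which is absurd.
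\end{proof}

\begin{proposition}
Let $h:=\lfloor d/2\rfloor\ge1$. For every $D$, some finite graph has no $(4h-1,D)$-decomposition.
\end{proposition}

\begin{proof}
Let $H$ be a finite $4$-regular graph of girth at least $14$. To form $F$, replace its edges by paths of length $h$. Then, for each ordered pair $(u,w)$ of adjacent vertices of $H$, attach a path $P_{uw}$ of length $h$ from $w$ to a new leaf $x_{uw}$. Put
\[
Z_0:=V(H),\qquad Z_u:=\{x_{uw}:uw\in E(H)\},\qquad Z_{uw}:=\{x_{uw},x_{wu}\}\ \ (uw\in E(H)).
\]
The set $\{w,x_{wu}:uw\in E(H)\}$ lies within distance $h$ of $u$ and cuts off the paths $P_{uw}$. It shows that $0$ and $u$ are distinguished. Suppose we have a decomposition as in Lemma~\ref{lem:anchor} with $a=4h-1$.

For an edge $e$ at $t_0$, let $U_e$ be the set of $u\in V(H)$ with $t_u$ beyond $e$. These sets partition $V(H)$. The set $V_e$ meets every $P_{uw}$ with $u\in U_e$, so any two neighbours of vertices of $U_e$ have distance at most $3$ in $H$. By the girth, a non-empty $U_e$ is a single vertex or two adjacent ones. So $4$ or $6$ edges of $H$ leave it, respectively.

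If $uw$ is such an edge, with $u\in U_e$, and $t_{uw}$ is not beyond $e$, then $x_{uw}\in V_e$. Two such leaves would have distance at least $4h$. Hence $t_{uw}$ lies beyond $e$ for at least $3$ or $5$ edges, respectively, which is more than $2|U_e|$. Summing over $e$ gives $|E(H)|>2|V(H)|$, a contradiction.
\end{proof}

This completes the proofs of Theorems~\ref{thm:opt} and~\ref{thm:fin}.

\section{The construction for $k$ balls}

In this section we prove Theorem~\ref{thm:k}. We cut along separators covered by $i=1,\dots,k$ balls in turn, at decreasing scales. Uncrossing two separators enlarges their balls, and we have to uncross unboundedly many. However, if a boundary is not coverable by $k$ balls, then $k+1$ of its vertices witness this, and these involve only $O(k)$ separators. That keeps the radii bounded.

Fix $k$ and put $\gamma:=3k(2k+3)$. For $A\subseteq V$, an edge \emph{crosses} $A$ if exactly one of its ends is in $A$. Let $\partial A$ be the set of all ends of such edges. We call $A$ a \emph{$(j,r)$-set} if $\partial A$ is $(j,r)$-coverable.

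\begin{lemma}\label{lem:ord}
Let $r\ge1$, and let at most $2k+3$ sets $A_l$ be given, where $A_l$ is a $(j_l,r)$-set with $j_l\le k$. There is a submodular function $\ord\colon2^V\to\N$, invariant under complements, such that $\ord(A_l)\le j_l$, and for every Boolean combination $A$ of the $A_l$, the set $\partial A$ lies in a union of $\ord(A)$ sets of diameter at most $\gamma r$.
\end{lemma}

\begin{proof}
Consider the subgraph induced by the union of all the covering balls. Each of its components has diameter at most $k(2k+3)(2r+1)\le\gamma r$. Let $\ord(A)$ count the components meeting both $A$ and $V\setminus A$. This is the cut function of a hypergraph, hence submodular. A component counted for $A_l$ meets $\partial A_l$, so it contains one of the $j_l$ balls. An edge crossing a Boolean combination $A$ crosses some $A_l$. So it lies in a component, and that component is counted for $A$.
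\end{proof}

\begin{lemma}\label{lem:dead}
Let $K$ be an $(i,\rho)$-set, and let $C,P\subseteq V$ satisfy $\partial C\subseteq B(P,\rho)$ and $P\cap K=\emptyset$. Then $\partial K\cap C\subseteq B(P,4\rho)$, or $K\setminus C$ is an $(i-1,2\rho)$-set.
\end{lemma}

\begin{proof}
Let $\partial K\subseteq B(Q,\rho)$ with $|Q|\le i$. An edge crossing $K\setminus C$ either crosses $K$ or has both ends in $K\cap\partial C$. In the second case its ends are within $\rho$ of $P$, and hence of $\partial K$. So $\partial(K\setminus C)\subseteq B(Q,2\rho)$. Suppose $x\in\partial K\cap C$ lies outside $B(P,4\rho)$, and pick $y\in Q$ within $\rho$ of $x$. Then $B(y,2\rho)\subseteq B(x,3\rho)\subseteq C\setminus\partial C$. So this ball avoids $\partial(K\setminus C)$, and $y$ can be dropped.
\end{proof}

A \emph{layout} is a finite tree $T$ with a map $\varphi\colon V\to V(T)$. Its \emph{branches at $t$} are the preimages of the components of $T-t$. Let $Y_t$ be the union of the sets $\partial K$ over these branches $K$. Given a set $Z\subseteq V$ of \emph{terminals}, let
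\[
W_t:=(Z\cap\varphi^{-1}(t))\cup Y_t .
\]
For $Z=V$, a vertex $v$ lies in $W_t$ exactly if $t$ is on a path from $\varphi(v)$ to $\varphi(w)$ with $w\in N[v]$. So the $W_t$ then form a tree-decomposition, whose adhesion sets are the sets $\partial K$.

We call $Z$ \emph{$(j,r,q)$-robust} if every $(j,r)$-set or its complement contains at most $q$ terminals. A set $W$ is \emph{$(j,r;m,R)$-unbreakable} if for every $(j,r)$-set $C$, one of $W\cap C$ and $W\setminus C$ is $(m,R)$-coverable. In the next two proofs, a set is \emph{large} if it contains more than $q$ vertices of $Z$.

\begin{lemma}\label{lem:stage}
Let $1\le i\le k$, $q\ge0$, $r\ge1$, $\rho:=\gamma r$ and $q':=2q+1+i(i+3)$. If $Z$ is $(i-1,2\rho,q)$-robust, then there is a layout in which
\begin{enumerate}
\item every branch is an $(i,\rho)$-set with more than $2q$ terminals, and
\item every $W_t$ is $(i,r;q',4\rho)$-unbreakable.
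\end{enumerate}
\end{lemma}

\begin{proof}
If every $(i,r)$-set or its complement has at most $2q$ terminals, one node suffices. Otherwise let $A_0$ be an $(i,r)$-set for which this fails. We build a rooted tree of subsets of $A_0$, do the same for $V\setminus A_0$, and join the roots. By symmetry we only discuss $A_0$.

Call an $(i,r)$-set $C$ a \emph{pocket} if $V\setminus(A_0\cup C)$ is large. Every $(i,r)$-set or its complement is a pocket. The root is $A_0$. Given a node $X$, choose pockets $C_1,\dots,C_n$, with $n\ge0$ and none containing $X$, to minimise
\begin{equation}\label{eq:pot}
(2q+1)n+|Z\cap X_0|,\qquad\text{where }X_0:=X\setminus(C_1\cup\dots\cup C_n).
\end{equation}
Map $X_0$ to the node $X$, and give $X$ the children $X_l:=(X\cap C_l)\setminus(C_1\cup\dots\cup C_{l-1})$. These are proper subsets of $X$, so the process ends. By minimality, each $X\cap C_l$ has more than $2q$ terminals lying in no other chosen pocket. So all nodes and their complements have more than $2q$ terminals.

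We finish (i). By construction, a node $X$ is the intersection of $A_0$, some large pockets $C$, and some complements of pockets $C'$, where each $C'$ has a \emph{partner} among these $C$ with $C'\setminus C$ large. Suppose $\partial X$ has $i+1$ vertices pairwise more than $\rho$ apart. For each, choose an incident edge crossing $X$, and a term of the intersection omitting the outer end of that edge. Add $A_0$ and the partners. List the resulting sets as $A_0,\dots,A_p$, with $p\le2i+2$ and pockets before complements. For each $l\ge1$ the set $A_l$ is large, and so is $V\setminus(A_l\cup A_{l'})$ for some $l'<l$.

Apply Lemma~\ref{lem:ord}, and put $D_l:=A_0\cap\dots\cap A_l$. Both $D_{l-1}\cup A_l$ and its complement are large, so robustness gives $\ord(D_{l-1}\cup A_l)\ge i\ge\ord(A_l)$. By submodularity, $\ord(D_l)\le\ord(D_{l-1})$. Hence $\ord(D_p)\le i$. But our $i+1$ vertices lie in $\partial D_p$, a contradiction.

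For (ii) at the node $X$, it suffices to consider a pocket $C$. Let $\partial C\subseteq B(P,r)$ with $|P|\le i$. If $X\subseteq C$, then $W_X\setminus C\subseteq\partial X$ and we are done. Otherwise $C$ may be used in~\eqref{eq:pot}, so $X_0\cap C$ has at most $2q+1$ terminals. Moreover, $X_l\setminus C$ is large for all but at most one child $X_l$. For if there were two exceptions, replacing their two pockets by $C$ would save $2q+1$ and cost at most $2q$. At most $i$ children meet $P$. For all the remaining children, Lemma~\ref{lem:dead} and robustness give $\partial X_l\cap C\subseteq B(P,4\rho)$. So $W_X\cap C$ is covered by $2q+1$ vertices, $B(P,4\rho)$, $\partial X$, and the boundaries of $i+1$ children. This takes at most $q'$ balls.
\end{proof}

\begin{proposition}\label{prop:k}
For $1\le i\le k+1$ and $q\ge0$ there are $\lambda,m$, depending only on $k,i,q$, with the following property. For every $d$ and every $(i-1,\lambda d,q)$-robust $Z$, there is a layout in which every branch is a $(k,\lambda d)$-set and every $W_t$ is $(k,d;m,\lambda d)$-unbreakable.
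\end{proposition}

\begin{proof}
We use downward induction on $i$. For $i=k+1$ take $\lambda=1$, $m=q$ and a single node. Let $i\le k$, let $q'$ be as in Lemma~\ref{lem:stage}, and let $\lambda',m'$ be the constants for $(i+1,q')$. Put
\[
r:=\lambda'd,\qquad\rho:=\gamma r,\qquad\lambda:=\gamma^2\lambda',\qquad m:=(k+1)(m'+k),
\]
so that $\lambda d=\gamma\rho\ge15\rho$. Let $(T,\varphi)$ be given by Lemma~\ref{lem:stage}. For each $t$ choose a maximal set $Z^t\subseteq W_t$ of vertices pairwise more than $8\rho$ apart. It is $(i,r,q')$-robust. So induction, with terminals $Z^t$, gives an \emph{inner} layout $(T^t,\psi_t)$. We denote its associated sets by $Y^t_s$ and $W^t_s$.

\medskip\noindent\textbf{Definition of the new layout:}
For each branch $K$ of $(T,\varphi)$ at $t$, choose a node $c_t(K)$ of $T^t$ at which no inner branch contains more than half of $K\cap Z$. Such a centroid exists in every weighted tree. Take the disjoint union of the trees $T^t$. For each edge $tt'$ of $T$, with $K$ the branch at $t$ towards $t'$, join $c_t(K)$ to $c_{t'}(V\setminus K)$. Map each $v\in V$ to $\psi_{\varphi(v)}(v)$.

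The edges coming from $T$ have the same branches as before. From now on fix $t$, and let $K$ range over the branches of $(T,\varphi)$ at $t$. Let $T_1$ be one side of an edge of $T^t$, and $A:=\psi_t^{-1}(T_1)$. The corresponding new branch $A^*$ arises from $A$ by \emph{adding} every $K$ with $c_t(K)\in T_1$ and \emph{removing} every other $K$. Since $|K\cap Z|>2q$,
\begin{equation}\label{eq:cent}
K\cap A\text{ is large if $K$ is added, and }K\setminus A\text{ is large if $K$ is removed.}
\end{equation}

\noindent\textbf{The branches are $(k,\lambda d)$-sets:}
Suppose $\partial A^*$ has $k+1$ vertices pairwise more than $\gamma\rho$ apart, and choose an edge crossing $A^*$ at each. Apply Lemma~\ref{lem:ord}, with radius $\rho$, to $A$ and the at most $2k+2$ sets $K$ containing an end of a chosen edge. Starting from $A$, add or remove just these $K$, one at a time.

Suppose $K$ is added to the current set $A'$. The set $A'\cap K=A\cap K$ is large by~\eqref{eq:cent}, and so is its complement. Hence $\ord(A'\cap K)\ge i\ge\ord(K)$, and $\ord(A'\cup K)\le\ord(A')$. Removals are the same after complementing $A'$. So the final set has order at most $k$. But all chosen edges cross it, a contradiction.

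\medskip\noindent\textbf{Unbreakability:}
Let $s$ be a node of $T^t$, and let $W^*_s$ be its set in the new layout with terminals $Z$. Let $C$ be a $(k,d)$-set. After complementing $C$ if necessary, there is $P$ with $|P|\le m'+k$ and
\[
\partial C\cup(W^t_s\cap C)\subseteq B(P,r).
\]
We show that every $x\in W^*_s\cap C$ lies in $B(P,9\rho)$, or in $\partial K$ for some $K$ meeting $P$. As the sets $K$ are disjoint, $W^*_s\cap C$ is then $(m,\lambda d)$-coverable. Note that each new branch at $s$ contains or avoids each $K$. So no edge inside a set $K$ crosses a new branch at $s$.

\smallskip\noindent\textbf{Case 1}: $\psi_t(x)=s$ and $x\in W_t$.
Follow a path of length at most $8\rho$ from $x$ to $Z^t$ for as long as it stays in $C\cap\psi_t^{-1}(s)$. We stop in $Z^t$, in $Y^t_s$ or in $\partial C$, and hence in $B(P,r)$.

\smallskip\noindent\textbf{Case 2}: $\psi_t(x)=s$ and $x\notin W_t$.
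Then $x$ is not a terminal mapped to $s$, so some edge $xy$ crosses a new branch at $s$. This edge neither crosses nor lies inside any $K$, so $x,y\in\varphi^{-1}(t)$. Hence it crosses an inner branch at $s$, and $x\in Y^t_s\cap C\subseteq B(P,r)$.

\smallskip\noindent\textbf{Case 3}: $x$ lies in an inner branch $A$ at $s$.
Put $C':=A\cap C$. Then $\partial C'\subseteq B(P,r+1)\subseteq B(P,\rho)$. Again some edge $xy$ crosses a new branch at $s$, so $x,y$ are not both in $A^*$. If $y\notin C'$, then $x\in\partial C'$ and we are done. Otherwise $x,y\in A$, so one of them lies in a removed set $K$. They do not both lie in $K$, so $x\in\partial K\cap C'$. By~\eqref{eq:cent}, $K\setminus C'$ is large, and so is its complement. By Lemma~\ref{lem:dead} and robustness, $K$ meets $P$ or $x\in B(P,4\rho)$.
\end{proof}

Since $G$ is connected, $Z=V$ is $(0,R,0)$-robust for every $R$. Apply Proposition~\ref{prop:k} with $i=1$, $q=0$ and $d+1$ in place of $d$. If $(A,A')$ is a separation as in Theorem~\ref{thm:k}, then $A$ is a $(k,d+1)$-set, and $A'=(V\setminus A)\cup(A\cap A')$. So we may take $c=\max\{2\lambda,m+k\}$. The recursions give $\lambda=\gamma^{2k}$ and $m=(2k)^{O(k)}$. This completes the proof of Theorem~\ref{thm:k}.

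\section{The coarse Tutte decomposition}

In this section we prove Theorem~\ref{thm:tutte}. Call a set \emph{small} if it has diameter at most $d$, and put
\[
b:=21d,\qquad L:=10b,\qquad M:=5L.
\]
The main step is to decompose one coarse block.

\begin{lemma}\label{lem:tutte}
Let $G$ be finite and connected, and let $U\subseteq V$ be $(L,4L)$-inseparable. Then $G$ has a tree-decomposition with $(2,b)$-coverable adhesion sets in which every bag $W$ is \emph{good}, meaning that $W\cap U$ is doubly $(d,M)$-inseparable or $(3,M+b)$-coverable.
\end{lemma}

\begin{proof}
If $U$ is doubly $(d,M)$-inseparable, one bag suffices. Otherwise, take a set witnessing the contrary as the root bag. For each component $X^0$ of the rest of $G$ there is $o\in U$ with $d_G(o,X^0)>M$. Fix $X^0$ and $o$. By the assumption on $U$:
\begin{equation}\label{eq:two}
\parbox{0.85\textwidth}{if $Y\subseteq B(X^0,L)$ has diameter at most $L$, then every $v\in U$ with $d_G(v,Y)>4L$ is joined to $o$ by a path avoiding $Y$.}
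\end{equation}

Let $X\subseteq X^0$ be non-empty and connected. Call $X$ \emph{shallow} if $U\cap X\subseteq B(N(X),M)$. A \emph{tail} of a vertex $x$ for $X$ is an $x$--$o$ walk on which every vertex $z\in B(X,2b)$ satisfies $d_G(x,z)\le d_G(z,X)+5d$. A tail for $X$ is also one for its subsets. We call $X$ a \emph{region} if $N(X)$ is a union of two sets of diameter at most $b$ and, unless $X$ is shallow, all vertices of $N(X)$ have tails for $X$. The tails will stop the adhesion sets from growing.

\begin{claim}\label{c:tail}
Suppose $X$ is not shallow, $X\subseteq C\not\ni o$, and $N(C)=S\cup A\subseteq B(X^0,2b)$, where $S$ is small and $\diam A\le b$. Then every $x\in B(S,4d)$ has a tail for $X$.
\end{claim}

Pick $v\in U\cap X$ with $d_G(v,N(X))>M$. By~\eqref{eq:two}, some $v$--$o$ path avoids $B(A,2b)$. Its part after the last vertex in $C$ starts in $S$. Precede this part by a walk of length at most $5d$ from $x$. If $z\in B(X,2b)$ lies on that part, then a shortest $z$--$X$ path meets $N(C)$ but not $A$. So it meets $S$, and $d_G(x,z)\le d_G(z,X)+5d$. This proves the claim.

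\medskip
In particular $X^0$ is a region. We show by induction on $|X|$ that, for every region $X$, the graph $G[N[X]]$ has a decomposition as in the lemma with $N(X)$ inside a bag. It suffices to find a good set $W$ with $N(X)\subseteq W\subseteq N[X]$ such that every component $X'$ of $X\setminus W$ is a region other than $X$. The decompositions for these components can then be attached to $W$ along the sets $N(X')$.

If $X$ is shallow, take $W=N[X]$. So assume it is not, and write $N(X)=A_1\cup A_2$ with $\diam A_j\le b$. By~\eqref{eq:two}, $\diam N(X)>L$. So both $A_j$ are non-empty and $d_G(A_1,A_2)>8b$.

A \emph{pocket} is now a set $C\not\ni o$ such that $N(C)\subseteq B(X,2b)$ is a union of two small sets. We denote these by $S_1,S_2$, and by $S'_1,S'_2$ for a pocket $C'$. The tail of any $x\in N(X)\cap N[C]$ meets $N(C)$ in some vertex $z$, and
\begin{equation}\label{eq:pin}
d_G(x,z)\le d_G(z,X)+5d\le2b+5d.
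\end{equation}

\begin{claim}\label{c:sub}
Let $C$ be a pocket, and let $X'\subseteq X\cap C$ be non-empty and connected with $N(X')\cap X\subseteq B(N(C),4d)$. Then $X'$ is a region.
\end{claim}

Assign each $x\in N(X')\cap N(X)$ to a set $S_j$ containing the vertex $z$ of~\eqref{eq:pin}, and each $x\in N(X')\cap X$ to a set $S_j$ within distance $4d$. If $d_G(S_j,X)\le4d$, then all vertices assigned to $S_j$ are within $10d$ of it, so they form a set of diameter at most $b$. Otherwise they all lie in $N(X)$ and are pairwise within $4b+11d<8b$, so they lie in one of $A_1,A_2$. If $X'$ is not shallow, the required tails are inherited from $X$ or given by Claim~\ref{c:tail}. This proves the claim.

\medskip\noindent\textbf{Case 1}: \emph{for some small $S\subseteq X$, no component of $X\setminus S$ has neighbours in both $A_1$ and $A_2$.}

Then $S\ne\emptyset$, and we take $W:=N(X)\cup S$. Every component $X'$ of $X\setminus S$ is a region, by Claim~\ref{c:tail} with $C=X'$.

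\medskip\noindent\textbf{Case 2}: \emph{there are disjoint non-adjacent pockets $C_1,C_2$, neither containing $X$, such that $N(C_1)\cup N(C_2)$ is a union of three small sets and $U\cap N[X]\subseteq B(C_1\cup C_2,M+1)$.}

Take $W:=N[X]\setminus(X\cap(C_1\cup C_2))$. By the assumption and~\eqref{eq:pin}, $W\cap U$ lies within $M$ of the three small sets. The components of $X\setminus W$ are regions by Claim~\ref{c:sub}.

\medskip\noindent\textbf{Case 3}: \emph{neither of the above holds.}

Let $\cp$ be the set of connected pockets that have distance more than $M$ from some vertex of $U\cap N[X]$. None of them contains $X$. `Maximal' will mean inclusion-maximal in $\cp$. We say that $C\in\cp$ \emph{buries} $x$ if $B(x,4d)\subseteq C$. A vertex $v\in U$ is \emph{deep} if $B(v,M)\subseteq C$ for some $C\in\cp$.

\begin{claim}\label{c:cross}
If $C$ is maximal, $C'\in\cp$ and $\emptyset\ne B(S_1,d)\subseteq C'$, then $d_G(S_2,N(C'))\le d$.
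\end{claim}

Otherwise $d_G(N(C),N(C'))>d$. So each $S'_j$ lies in $C$ or avoids $N[C]$, and $S_2$ lies in $C'$ or avoids $N[C']$. Note that $C$ meets $C'$. If $C$ avoided $N(C')$, we would have $C\subsetneq C'$. So we may assume $S'_1\subseteq C$.

If $S_2\subseteq C'$, put $C_1:=C'$ and $C_2:=C\setminus N[C']$. Then $N(C_2)$ and $N(C\cup C')$ lie in $N(C')$. Otherwise put $C_1:=C$ and $C_2:=C'\setminus N[C]$. Then $N(C_2)\subseteq S_1\cup S'_2$ and $N(C\cup C')\subseteq S_2\cup S'_2$. Either way $C\cup C'$ is a connected pocket properly containing $C$, so it is not in $\cp$. Hence $U\cap N[X]\subseteq B(C\cup C',M)\subseteq B(C_1\cup C_2,M+1)$, and Case~2 holds. This contradiction proves the claim.

\begin{claim}\label{c:dom}
Let $C$ be maximal, let $v\in U$ satisfy $B(v,M-2d)\subseteq C$, and let $C'\in\cp$ bury a vertex of $S_1$. Then, with suitable indexing, $d_G(S_2,S'_2)\le d$. Moreover $C\cap N(C')\subseteq B(S_2,2d)$, and some $v$--$S_1$ path lies in $C'\setminus B(S_2,4d)$.
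\end{claim}

The first assertion is Claim~\ref{c:cross}, and it gives $S'_2\subseteq B(S_2,2d)$. Suppose $S'_1$ meets $C$. Then $S'_1\subseteq C$, or $S'_1$ is within $d$ of $N(C)$ and hence of $S_2$. In both cases $N(C\cup C')\subseteq B(S_2,2d)$, contradicting~\eqref{eq:two} for $v$. So $C\cap N(C')\subseteq S'_2$. By~\eqref{eq:two}, some $v$--$o$ path avoids $B(S_2,4d)$. It first leaves $C$ in $S_1\subseteq C'$, and avoids $N(C')$ until then. This proves the claim.

\begin{claim}\label{c:top}
Every deep vertex $v$ lies in a member of $\cp$ that has no buried neighbour.
\end{claim}

Take a maximal $C\supseteq B(v,M)$. By~\eqref{eq:two}, $S_1,S_2$ are non-empty and more than $L-2d$ apart. We may assume that some $x\in S_1$ is buried. Put $H:=B(S_2,4d)$. By Claim~\ref{c:dom}, every maximal $C'$ burying $x$ contains $B(v,M-2d)$, and the component $Q(C')\ni v$ of $C'\setminus H$ contains $B(x,4d)$. Choose such a $C'$ with $|Q(C')|$ maximum, indexed so that $d_G(S_2,S'_2)\le d$. Suppose that some $y\in N(C')$ is buried, say by the maximal set $C''$.

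If $y\in S'_1$, then Claim~\ref{c:dom} for $C',C''$ gives $v\in C''$ and $C'\cap N(C'')\subseteq B(S'_2,2d)\subseteq H$. So $Q(C')\subseteq C''$, and $C''$ buries $x$. A $v$--$o$ path avoiding $H$ first leaves $Q(C')$ in a vertex of $S'_1\setminus H\subseteq C''$. Hence $Q(C'')\supsetneq Q(C')$, a contradiction.

If $y\in S'_2$, then Claim~\ref{c:dom} gives $C'\cap N(C'')\subseteq B(S'_1,2d)$. Also $B(S_2,d)\subseteq B(y,4d)\subseteq C''$. So Claim~\ref{c:cross} for $C,C''$ gives $w\in N(C'')$ within $d$ of $S_1$, and thus within $2d$ of $x$. Then $w\in C'$, and so $d_G(x,S'_1)\le4d$. This is impossible as $C'$ buries $x$, and the claim is proved.

\medskip
Consider the subgraph induced by the buried vertices. Let $Z$ be the union of those of its components that contain a deep vertex, and put $W:=N[X]\setminus(X\cap Z)$. By Claim~\ref{c:top}, every component $X'$ of $X\cap Z$ lies in some $C\in\cp$. In particular $X'\ne X$. The vertices of $N(X')\cap X$ are not buried, so they are within $4d$ of $N(C)$. Thus $X'$ is a region by Claim~\ref{c:sub}.

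It remains to show that $W$ is good. Suppose a union $S=S_1\cup S_2$ of two small sets separates $u,v\in W\cap U$, both at distance more than $M$ from $S$.

Assume first that $d_G(S_2,N[X])>b$. By symmetry, let $d_G(S_1,A_2)>b$. Then $A_2$ lies in one component $K$ of $G-S$, and we may assume $u\notin K$. If $d_G(S_1,A_1)\le b$, put $Y:=A_1\cup S_1$. Otherwise put $Y:=S_1\cap X$; in this case $A_1$ also lies in one component of $G-S$, which is $K$ because Case~1 fails. Either way $d_G(u,Y)>4L$ and $N(X)\subseteq K\cup Y$, so $u\in X$. By~\eqref{eq:two}, some $u$--$o$ path avoids $Y$. Up to its first vertex in $N(X)$ it avoids $S$, and that vertex lies in $K$. This contradicts $u\notin K$.

So both $S_j$ are within $b$ of $N[X]$, and $S\subseteq B(X,2b)$. We may assume that the component $C\ni u$ of $G-S$ avoids $o$. Then $v$ shows that $C\in\cp$, so $u$ is deep. By~\eqref{eq:pin}, $u\notin N(X)$. Hence $u\in X\cap Z$, contradicting $u\in W$.
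\end{proof}

To deduce Theorem~\ref{thm:tutte}, apply Proposition~\ref{prop:3d} with $L$ in place of $d$. For each bag $V_t$, the set $U:=B(V_t,3L)$ is $(L,4L)$-inseparable. Apply Lemma~\ref{lem:tutte} to $U$, and replace each resulting bag $W$ by $B(W,3L)\cap V_t$. By (F2), this is a tree-decomposition of $G[V_t]$ with $(2,b+3L)$-coverable adhesion sets. Each new bag lies in $B(W\cap U,3L)$, so it is doubly $(d,M+3L)$-inseparable or $(3,M+b+3L)$-coverable.

Every adhesion set $V_e$ at $t$ has diameter at most $3L$, so it lies in one of the new bags. We can therefore join the decompositions of the graphs $G[V_t]$ along the sets $V_e$. As $M+b+3L=1701d$, this completes the proof of Theorem~\ref{thm:tutte}.

\end{document}
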